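\documentclass[10pt,fleqn,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\ce}{\mathcal{E}}

\begin{document}

\title{Generalized Chebyshev Polynomials and Polynomial Mappings:\\
a Proof from One Recurrence Coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a short proof of a theorem of Chen, Griffin and Ismail: if the generalized Chebyshev polynomials on a union of intervals have recurrence coefficients of period $K$, then the one of degree $K$, suitably normalized, maps each of the intervals onto $[-1,1]$. The proof rests on a partial fraction expansion which writes the difference $b_1-b_{K+1}$ of two recurrence coefficients as a sum of squares. It uses no theta functions, continued fractions or spectral theory, and of the periodicity hypothesis it needs only the equation $b_{K+1}=b_1$. We also prove the converse and recover the expressions for the polynomials in terms of the classical Chebyshev polynomials.
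\end{abstract}

\section{Introduction and Preliminaries}

Akhiezer \cite{Akh}, and Akhiezer and Tomchuk \cite{AT}, extended the Chebyshev polynomials to a union $E$ of several intervals. Chen and Lawrence \cite{CL} expressed these polynomials and their recurrence coefficients through the theta function of a hyperelliptic surface. Other families on several intervals come from polynomial mappings, as in the work of Ismail \cite{Ism} and of Geronimo and Van Assche \cite{GVA}. Peherstorfer \cite{Peh1} related periodic recurrence coefficients to the extremal polynomials of $E$.

Chen, Griffin and Ismail joined these two lines of work. They showed in \cite[Theorem 4.1]{CGI} that when the recurrence coefficients have period $K$, the normalized polynomial of degree $K$ maps every sub-interval of $E$ onto $[-1,1]$. Their argument combines the theta function formulas of \cite{CL} with the construction of \cite{GVA}.

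The theorem can also be reached through the Floquet theory of periodic Jacobi matrices \cite[Chapter 5]{Sim}. The shortest earlier route known to us goes back to Abel \cite{Abel}, and a compact version of it is given by Derevyagin \cite[\S\S 2.3, 3.2]{Der}. One writes the Stieltjes transform as a periodic continued fraction and derives a quadratic equation for it from the monodromy matrix. One then separates the rational and irrational parts, and uses the determinant of the matrix to arrive at a Pell equation. The solution of that equation must still be identified with the orthogonal polynomial. This route uses all of the infinitely many periodicity relations.

Here these steps are replaced by a single identity, valid for every $E$ and every $n\ge1$:
\[
2h_n(b_1-b_{n+1})=\sum_{j=1}^g c_j\,Q_n(\al_j)^2,\qquad c_j>0 .
\]
The notation is explained below. If $b_{K+1}=b_1$, every square vanishes, and the Pell equation appears with the orthogonal polynomial already in place. So one equation does the work of the whole periodicity hypothesis, and in fact implies it. Remark 2 says which ingredients are taken from earlier work.

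Section 2 proves the identity. Section 3 deduces the mapping theorem and its converse. Section 4 gives the resulting formulas for the polynomials and locates the zeros of those whose degree is a multiple of $K$. The rest of this section fixes the notation, which mostly follows \cite{CGI}.

Let $g\ge0$ and $-1<\al_1<\bt_1<\dots<\al_g<\bt_g<1$, and put
\[
A(x)=\prod_{j=1}^g(x-\al_j),\qquad B(x)=(x^2-1)\prod_{j=1}^g(x-\bt_j).
\]
The set of orthogonality and the weight are
\[
E=[-1,1]\setminus\bigcup_{j=1}^g(\al_j,\bt_j)=\{x\in\mathbb R: A(x)B(x)\le0\},
\qquad w(x)=\frac1\pi\sqrt{-\frac{A(x)}{B(x)}} .
\]
A closed gap, $\al_j=\bt_j$, would cancel from $w$, so nothing is lost by excluding it. By Cauchy's formula (see Appendix A), $w$ has total mass $1$ and
\begin{equation}\label{psi}
\psi(z):=\int_E\frac{w(t)\,dt}{z-t}\quad\text{satisfies}\quad \psi^2=\frac AB .
\end{equation}

The generalized Chebyshev polynomials $P_n$ are the monic orthogonal polynomials for $w$. We write
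\[
h_n=\int_EP_n(t)^2w(t)\,dt,\qquad Q_n(z)=\int_E\frac{P_n(z)-P_n(t)}{z-t}\,w(t)\,dt .
\]
Thus $Q_0=0$, and $Q_n$ is monic of degree $n-1$ for $n\geq1$. Both sequences obey
\begin{equation}\label{rec}
xu_n=u_{n+1}+b_{n+1}u_n+a_nu_{n-1},\qquad n\ge1,
\end{equation}
and $h_nb_{n+1}=\int_E tP_n(t)^2w(t)\,dt$ for $n\ge0$. As in \cite{CGI}, the coefficients have \emph{period $K$} if
\[
b_{n+K}=b_n\quad(n\ge1),\qquad a_{n+K}=a_n\quad(n\ge2).
\]
The coefficient $a_1$ is exceptional, as it already is for $g=0$.

We use two textbook facts, true for any weight on $[-1,1]$; see \cite[Chapters I and III]{Chi}. All $O$-terms refer to $z\to\infty$.

\smallskip
(a) We have
\[
r_n(z):=P_n(z)\psi(z)-Q_n(z)=\int_E\frac{P_n(t)w(t)}{z-t}\,dt=O(z^{-n-1}).
\]
Conversely, if $u,v$ are polynomials, $\deg u=n$ and $u\psi-v=O(z^{-n-1})$, then $(u,v)$ is a constant multiple of $(P_n,Q_n)$. Both statements are read off from
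\[
u(z)\psi(z)=\int_E\frac{u(z)-u(t)}{z-t}\,w(t)\,dt+\sum_{k\ge0}z^{-k-1}\int_Et^ku(t)w(t)\,dt .
\]

(b) The zeros of $P_n$ are simple and lie in $(-1,1)$, and exactly one zero of $Q_n$ lies strictly between any two consecutive ones.

\section{Evaluating $P_n^2-Q_n^2/\psi^2$}

By \eqref{psi}, $1/\psi^2=B/A$ is a rational function. Its poles are the points $\al_j$, they are simple, and the residues are
\[
c_j=(1-\al_j^2)(\bt_j-\al_j)\prod_{i\ne j}\frac{\al_j-\bt_i}{\al_j-\al_i}.
\]
Each $c_j$ is positive, because for $i\neq j$ the points $\al_i$ and $\bt_i$ lie on the same side of $\al_j$.

\begin{lemma}\label{key}
For $n\ge1$,
\begin{align}
P_n(z)^2-\frac{B(z)}{A(z)}\,Q_n(z)^2&=2h_n-\sum_{j=1}^g\frac{c_j\,Q_n(\al_j)^2}{z-\al_j},\label{pf}\\
2h_n(b_1-b_{n+1})&=\sum_{j=1}^gc_j\,Q_n(\al_j)^2.\label{sos}
\end{align}
\end{lemma}

\noindent{\it Proof:}
As a polynomial in $t$, $(P_n(z)-P_n(t))/(z-t)$ has degree less than $n$, so it is orthogonal to $P_n$. Hence
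\[
P_n(z)r_n(z)=\int_E\frac{P_n(t)^2w(t)}{z-t}\,dt=\frac{h_n}{z}+\frac{h_nb_{n+1}}{z^2}+O(z^{-3}).
\]
In the same way $\psi(z)=z^{-1}+b_1z^{-2}+O(z^{-3})$. Since $Q_n/\psi=P_n-r_n/\psi$ and $r_n/\psi=O(z^{-n})$,
\[
P_n^2-\frac BA\,Q_n^2=\frac{2P_nr_n}{\psi}-\frac{r_n^2}{\psi^2}
=2h_n+\frac{2h_n(b_{n+1}-b_1)}{z}+O(z^{-2}).
\]
So the left side is a rational function with value $2h_n$ at infinity, and \eqref{pf} is its partial fraction expansion. Comparing coefficients of $1/z$ gives \eqref{sos}. $\Box$

\section{Periodicity and polynomial mappings}

Fix $K\ge1$ and put
\[
\Delta_K=\sqrt{2h_K},\qquad M=P_K/\Delta_K .
\]
The theorem of Chen, Griffin and Ismail is the implication (i)$\Rightarrow$(iii) below. The converse (iv)$\Rightarrow$(i), which their proof also contains, is included so that none of their result is lost.

\begin{theorem}\label{main}
The following are equivalent.
\begin{itemize}
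\item[(i)] The recurrence coefficients have period $K$.
\item[(ii)] $b_{K+1}=b_1$.
\item[(iii)] $E$ is a union of $K$ closed intervals with disjoint interiors, and $P_K/\Delta_K$ maps each of them one-to-one onto $[-1,1]$.
\item[(iv)] $E=\{z\in\mathbb C:F(z)\in[-1,1]\}$ for some real polynomial $F$ of degree $K$.
\end{itemize}
In that case $F=\pm P_K/\Delta_K$, $g\le K-1$, and $P_K/\Delta_K$ maps every connected component of $E$ onto $[-1,1]$.
\end{theorem}

\noindent{\it Proof:}
(i)$\Rightarrow$(ii) is trivial.

\smallskip
(ii)$\Rightarrow$(iii). By \eqref{sos}, $Q_K$ vanishes at every $\al_j$. So $Q_K=AR$ for a real polynomial $R$, and \eqref{pf} becomes the Pell equation
\begin{equation}\label{pell}
M^2-1=AB\,R^2/\Delta_K^2 .
\end{equation}
Therefore $|M|\le1$ on $E$, and $E$ contains $U=\{x\in\mathbb R:|M(x)|<1\}$. As $E\setminus U$ is finite, $E$ is the closure of $U$.

Let $-1=y_0<y_1<\dots<y_K=1$ be the zeros of $(x^2-1)Q_K(x)$. By \eqref{pell}, $M(y_i)=\pm1$, and by (b) the signs alternate. So for $-1<s<1$ the polynomial $M-s$ has a root in each of the $K$ intervals $(y_{i-1},y_i)$. These are all its roots, and they are simple. Thus $M'\ne0$ on $U$, and on each component of $U$ the polynomial $M$ runs strictly monotonically from one of the values $\pm1$ to the other. There are $K$ components, one for each zero of $M$, and their closures are the required intervals.

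\smallskip
(iii)$\Rightarrow$(iv). Take $F=M$. For $-1<s<1$ all $K$ roots of $M-s$ lie in $E$. By continuity of the roots, the same is true for $s=\pm1$.

\smallskip
(iv)$\Rightarrow$(i). The zeros of $F^2-1$ are all real, and it changes sign exactly at the zeros of $AB$. Hence $F^2-1=ABG^2$ for a real polynomial $G$. After changes of sign, $F$ and $G$ have the same leading coefficient $l>0$. The functions $F\pm AG/\psi$ have product $1$, and $F+AG/\psi\sim2lz^K$, so $F-AG/\psi=O(z^{-K})$. Put
\[
u_n=FP_n+BG\,Q_n,\qquad v_n=FQ_n+AG\,P_n .
\]
Since $A/\psi=B\psi$,
\[
u_n\psi-v_n=(F-AG/\psi)\,r_n=O(z^{-n-K-1}).
\]
The polynomial $u_n$ has degree $n+K$, with leading coefficient $l$ if $n=0$ and $2l$ if $n\ge1$. By (a),
\begin{equation}\label{shift}
(F,AG)=l\,(P_K,Q_K),\qquad (u_n,v_n)=2l\,(P_{n+K},Q_{n+K})\quad(n\ge1).
\end{equation}
The first relation shows that $A$ divides $Q_K$, so $b_{K+1}=b_1$ by \eqref{sos}. Next, $u_n$ satisfies \eqref{rec}, because $P_n$ and $Q_n$ do. Comparing this with the recurrence for $P_{n+K}$ gives $b_{n+K+1}=b_{n+1}$ for $n\ge1$ and $a_{n+K}=a_n$ for $n\ge2$. This is (i).

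\smallskip
Finally, \eqref{shift} and \eqref{pf} give $1=F^2-ABG^2=2h_Kl^2$, so $F=M$ with our choice of sign. Since $A$ divides $Q_K$, we have $g\le K-1$. Each component of $E$ is a union of some of the intervals in (iii), and so is mapped onto $[-1,1]$. $\Box$

\medskip\noindent
Remark 1. In \cite{CGI} the constant $\Delta_K$ is also written as $2e^{-K\chi_0}$, where $e^{-\chi_0}$ is the logarithmic capacity of $E$. The two values agree. Indeed, for a compact set $S$ and a polynomial $F$ of degree $K$ with leading coefficient $l$, one has $\operatorname{cap}F^{-1}(S)=(\operatorname{cap}S/|l|)^{1/K}$ \cite[Theorem 5.2.5]{Ran}. With $F=M$ and $\operatorname{cap}[-1,1]=\frac12$ this reads $\Delta_K=2(\operatorname{cap}E)^K$.

\medskip\noindent
Remark 2. The polynomial $AP_n^2-BQ_n^2$ is the auxiliary polynomial $S_g(x;n)$ of \cite{CGI}, whose zeros $\gamma_j(n)$ were studied in \cite{CL}. In terms of these zeros, the comparison of coefficients in Lemma \ref{key} is the known trace formula
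\[
b_{n+1}=\tfrac12\sum_j(\al_j+\bt_j)-\sum_j\gamma_j(n);
\]
see \cite{Tes} and \cite[\S2]{Peh2}. What we add is to evaluate it by residues at the $\al_j$, so that it becomes a sum of squares, and to obtain the theorem from the case of equality. We have not found this argument, or the criterion (ii), in the literature. The passage from a Pell equation to a mapping is standard, and so is the multiplication by a solution of that equation in (iv)$\Rightarrow$(i); compare \cite{Abel,Peh1}. Our shortcut depends on the positivity of the $c_j$, so it does not replace Abel's method for complex branch points.

\medskip\noindent
Remark 3. For every $E$, \eqref{sos} gives $b_{n+1}\le b_1=\frac12\sum_j(\bt_j-\al_j)$. The least period, when there is one, is therefore the first $n\ge1$ at which $b_{n+1}$ returns to this maximum.

\medskip
As an example take $g=1$ and $K=2$, with gap $(\al,\bt)$. Setting $n=1$ and $z=\bt$ in \eqref{pf} gives $2h_1=1-\al^2+(\al+\bt)^2/4$. Then \eqref{sos} with $n=1$ determines $b_2$, and
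\[
Q_2(\al)=\al-b_2=\frac{(\al+\bt)\bigl(4-(\bt-\al)^2\bigr)}{16h_1}.
\]
So the coefficients have period $2$ exactly when $\bt=-\al$. In that case $M(x)=(2x^2-1-\al^2)/(1-\al^2)$, in agreement with \cite{CGI}.

\section{Form of the polynomials in the periodic case}

The formulas (4.5)--(4.8) of \cite{CGI}, obtained there from theta functions, now follow from \eqref{shift}. Let $T_n$ and $U_n$ be the monic Chebyshev polynomials of the first and second kind, of degrees $n$ and $n-1$. For $n\ge1$ and $x=(\zeta+\zeta^{-1})/2$ they are given by
\[
T_n(x)=\frac{\zeta^n+\zeta^{-n}}{2^n},\qquad
U_n(x)=\frac{\zeta^n-\zeta^{-n}}{2^{n-1}(\zeta-\zeta^{-1})}.
\]

\begin{corollary}
Suppose that $b_{K+1}=b_1$. Then for $n,j\ge1$,
\begin{align*}
P_{nK}&=\Delta_K^n\,T_n(M), & 2P_{nK+j}&=P_{nK}P_j+Q_{nK}Q_j/\psi^2,\\
Q_{nK}&=\Delta_K^{n-1}Q_K\,U_n(M), & 2Q_{nK+j}&=P_{nK}Q_j+Q_{nK}P_j .
\end{align*}
Each of the $K$ intervals in Theorem \ref{main}(iii) contains exactly $n$ zeros of $P_{nK}$, and there are no others.
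\end{corollary}

\noindent{\it Proof:}
Put $\ce_j^\pm=P_j\pm Q_j/\psi$. Then \eqref{shift} says that $2\ce^\pm_{j+K}=\ce^\pm_K\ce^\pm_j$ for $j\ge1$. By \eqref{pell} we may write $\ce_K^\pm=\Delta_K\zeta^{\pm1}$, where $M=(\zeta+\zeta^{-1})/2$. By induction,
\[
\ce^\pm_{nK}=2^{1-n}\Delta_K^n\zeta^{\pm n},\qquad 2\ce^\pm_{nK+j}=\ce^\pm_{nK}\ce^\pm_j .
\]
Taking sums and differences gives the four formulas. The last assertion holds because $T_n$ has $n$ simple zeros in $(-1,1)$ and $M$ maps each interval one-to-one onto $[-1,1]$. $\Box$

\section*{Appendix A. The Stieltjes transform}

For completeness we verify the classical formula \eqref{psi}. With principal square roots, let
\[
\phi(z)=(z-1)^{-1/2}(z+1)^{-1/2}\prod_{j=1}^g(z-\al_j)^{1/2}(z-\bt_j)^{-1/2}.
\]
Let $t$ be real and not a branch point. The phase of $\phi(t\pm i0)$ is a product with one factor $\pm i$ for each $\al_j>t$, and one factor $\mp i$ for each of the points $-1,1,\bt_j$ that exceeds $t$. This product is real for $t\notin E$ and equals $\mp i$ for $t\in E$. So $\phi$ extends analytically to $\mathbb C\setminus E$, and $\phi(t\pm i0)=\mp i\pi w(t)$ on $E$.

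Moreover $\phi(z)\sim1/z$ at infinity, and $\phi$ grows at most like an inverse square root at the end points. We may therefore shrink the contour in Cauchy's formula onto $E$, which gives
\[
\phi(z)=\frac1{2\pi i}\int_E\frac{\phi(t+i0)-\phi(t-i0)}{t-z}\,dt=\psi(z).
\]
Hence $\psi^2=A/B$, and letting $z\to\infty$ shows that $\int_Ew(t)\,dt=1$.

\end{document}
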